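# Galton–Watson trees conditioned on their maximal out-degree: sharp total variation estimates without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved that a Galton–Watson tree conditioned to have maximal out-degree $n$ converges locally to Kesten's tree in the critical case, and to the condensation tree in the subcritical case. We prove sharp forms of both theorems with no additional hypothesis. In the critical case we determine, up to absolute constants, the total variation distance to Kesten's tree over the first $h$ generations, for every offspring law and all $n$ and $h$. In the subcritical case we approximate the whole tree and find the exact asymptotics of the error. We also address He's open problem on conditioning subcritical trees on large width. The limit is the condensation tree for strong subexponential laws, whereas under a Cramér condition no local limit exists.

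## 1. Introduction

Let $X$ have law $p=(p_k)_{k\ge0}$ and mean $\mu\in(0,1]$, and let $\tau$ be a Galton–Watson plane tree with offspring law $p$. "Degree" always means out-degree. We write $M$ for the maximal degree of a tree, $Z_h$ for the size of generation $h$, $W=\sup_hZ_h$ for the width, and $r_h$ for the restriction to heights at most $h$. The local topology is that of convergence of the degree of each vertex in $\mathbb N\cup\{\infty\}$.

Call $n$ *admissible* if $n\ge2$ and $p_n>0$. For such $n$, let $T_n$ be $\tau$ conditioned on $M=n$. Limits involving $T_n$ are taken along admissible $n$.

The tree $\tau^*$ has special and normal vertices, and its root is special. Normal vertices reproduce according to $p$ and have normal children. A special vertex has $k$ children with probability $kp_k$, and exactly one of them, chosen uniformly, is special. With the remaining probability $1-\mu$ it has infinitely many children, all normal. The special vertices form the *spine*. This is Kesten's tree [12] if $\mu=1$, and the condensation tree (see [10]) if $\mu<1$.

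### Previous results

He [8, Theorems 4.1 and 4.5] proved that $T_n\to\tau^*$ locally for every $p$ with unbounded support and $\mu\le1$. In [9] he extended the critical case to a large class of conditionings. Abraham, Delmas and Nassif [2] proved the analogue of [8] for Lévy trees, with a decomposition at the largest vertices. Abraham and Delmas [1] recently coupled such conditioned Lévy trees with the Kesten tree. Bertoin [5] found the tail of $M$ for critical laws with regularly varying tails.

Total variation approximations are known for conditionings on *size*, under assumptions on $p$:

- Kersting [11, Theorem 5] treats a growing number of generations for critical laws in a stable domain of attraction.
- Bienvenu, Duchamps, Fuchs and Yu [6, Appendix A.5] give a quantitative bound under moment assumptions, and ask about bounds without them.
- Stufler [14] describes the global shape for subcritical laws with regularly varying $p_k$.

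For $T_n$, I know of no previous determination of the rate of convergence, or of the exact range of heights on which the approximation holds.

### Results

Define the explicit quantities
$$F_n=\mathbb P(X\ge n),\qquad t_n=\mathbb E[X;X\ge n],\qquad v_n=\mathbb E[X(X-1);X<n],$$
$$\delta_n=t_n+\sqrt{F_nv_n},\qquad \gamma_n=t_{n+1}+\frac{F_nv_n}{\delta_n}.$$
Then $\gamma_n\le\delta_n$. Also $\delta_n\to0$, because $F_nv_n\le nF_n\le t_n$. Put
$$\varepsilon_n=1-\mathbb E[Z_1\mid M<n].$$
We will see that $\delta_n/3\le\varepsilon_n\le3\delta_n$ when $\mu=1$.

**Theorem 1 (critical case).** *Let $\mu=1$ and $d_n(h)=d_{TV}(r_hT_n,r_h\tau^*)$. There are absolute constants $c,C>0$ such that (a) and (b) hold for every critical $p$, every admissible $n$ and every $h\ge1$.*

*(a)*
$$c\min\{1,\ h\gamma_n+h(h-1)\delta_n^2\}\le d_n(h)\le C\min\{1,\ h\gamma_n+h(h-1)\delta_n^2\}.$$

*(b)*
$$(1-\varepsilon_n)^h\le 1-d_n(h)\le C(h\delta_n)^{-1/2}.$$

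*Now suppose that $p$ has unbounded support, and let $n\to\infty$.*

*(c) For any sequence $h_n\ge1$,*
$$d_n(h_n)\to0\iff h_n\delta_n\to0,\qquad d_n(h_n)\to1\iff h_n\delta_n\to\infty.$$

*(d) If $p_n/F_n\to0$, then $\ \sup_{h\ge1}\big|d_n(h)-(1-e^{-h\varepsilon_n})\big|\to0$.*

He's critical theorem is the case of constant $h_n$ in (c). Here are three examples.

- If $X$ has finite variance $\sigma^2$, then $\gamma_n\sim\delta_n\sim\sigma\sqrt{F_n}$ and $\varepsilon_n\sim\sigma\sqrt{2F_n}$ (see Section 2). Kesten's tree is a valid approximation exactly on $o(F_n^{-1/2})$ generations.
- If $F_n$ varies regularly with index in $(-2,-1)$, Karamata's theorem shows that $\gamma_n$ and $\delta_n$ are both of order $nF_n$.
- The quadratic term in (a) is needed. Let $p$ be supported on $\{0,n_1,n_2,\dots\}$, put $w_k=n_kp_{n_k}$, and arrange that $w_{k+1}$ and $n_{k-1}/n_k$ are $o(w_k^2)$. Then $\delta_{n_k}\sim w_k$ and $\gamma_{n_k}=o(w_k^2)$.

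For $\mu<1$, let $\tau_n^*$ be the finite tree obtained from $\tau^*$ by deleting all but the first $n$ subtrees above the infinite vertex.

**Theorem 2 (subcritical case).** *Let $\mu<1$ and $\Delta_n=(t_n+nF_{n+1})/(1-\mu)$. For every admissible $n$, the whole trees satisfy*
$$d_{TV}(T_n,\tau_n^*)\le\Delta_n+\frac{F_nv_n}{(1-\mu)^2}.$$
*If $p$ has unbounded support, then $d_{TV}(T_n,\tau_n^*)\sim\Delta_n\to0$.*

Since $\tau_n^*\to\tau^*$ locally, this contains He's subcritical theorem. In both cases, his statements for the conditioning $M>n$ follow by mixing.

At the end of [9], He asks for the local limit of a subcritical tree conditioned on large width. Recall that $p$ is *strong subexponential* ($p\in\mathcal S^*$) if it has unbounded support and
$$\int_0^x\mathbb P(X>y)\,\mathbb P(X>x-y)\,dy\sim2\mu\,\mathbb P(X>x).$$
This class includes regularly varying tails with finite mean, lognormal tails and heavy Weibull tails [13].

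**Theorem 3 (width).** *Let $\mu<1$.*

*(a) If $p\in\mathcal S^*$, the total variation distance between the laws of $\tau$ given $W\ge n$ and given $M\ge n$ tends to $0$. In particular, $\tau$ given $W\ge n$ converges locally to the condensation tree.*

*(b) Suppose that $\mathbb E\theta^X=\theta$ and $\mathbb E[\theta^XX\log^+X]<\infty$ for some $\theta>1$. Then $\tau$ given $W\ge n$ has no local limit as $n\to\infty$. The same holds for $\tau$ given $W=n$, along the possible values of $n$.*

Part (b) covers all subcritical Poisson and geometric laws, and all bounded subcritical laws with $p_0+p_1<1$. Laws satisfying neither hypothesis are not treated here.

The truncated generating function used below is that of [8], and comparing densities at a given height is the starting point of [9]. The lower bound in Theorem 1(b) is in the spirit of the coupling in [1].

## 2. Basic estimates

Fix an admissible $n$. Drop the index from $F_n,t_n,v_n,\delta_n,\gamma_n,\varepsilon_n,d_n$, and set
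$$t_+=t_{n+1},\quad w=np_n=t-t_+,\quad a=\mathbb P(M>n),\quad b=\mathbb P(M\ge n),\quad q=b-a.$$
Note that $q\ge p_np_0^n>0$. Let $g(s)=\mathbb E[s^X;X<n]$. Conditioning on the degree of the root gives
$$g(1-b)=1-b,\qquad g(1-a)+p_n(1-a)^n=1-a,\qquad g'(1-b)=1-\varepsilon.\tag{1}$$

Until Section 4 we assume $\mu=1$. The symbol $\asymp$ means equality up to absolute constant factors. Put $\beta=t_++bv$.

**Lemma 4.** *We have $b\le1/n$, $(1-b)^n\ge1/4$, and $v/4\le g''\le v$ on $[1-b,1]$. Moreover,*
$$t+\tfrac14bv\le\varepsilon\le t+bv=w+\beta,\qquad F\le b\varepsilon\le8F,\qquad Fv\le4\varepsilon^2,\qquad \frac qb\le\frac{p_n}F.\tag{2}$$
*Finally, $\delta/3\le\varepsilon\le3\delta$ and $\beta\asymp\gamma$.*

*Proof.* By convexity, $g(1)-g(1-b)=b-F$ lies between $b(1-\varepsilon)$ and $bg'(1)=b(1-t)$. Hence $bt\le F\le b\varepsilon$.

Since $t\ge nF$, we get $b\le1/n$. So $(1-b)^n\ge1/4$, and the bounds on $g''$ follow. Taylor expansion of $g'$ and of $g$ at $1$ gives the first chain in (2), and
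$$bt+\tfrac18b^2v\le F\le bt+\tfrac12b^2v.$$
Thus $b\varepsilon\le8F$. Also $Fv\le bv\varepsilon\le4\varepsilon^2$, so $\delta\le3\varepsilon$. From $(bv)^2\le8Fv$ we get $\varepsilon\le3\delta$. Then $bv\asymp Fv/\delta$, so $\beta\asymp\gamma$.

The function $s-g(s)$ is concave, vanishes at $1-b$, and equals $F$ at $1$. Therefore
$$s-g(s)\ge\frac Fb\,\big(s-(1-b)\big)\qquad(1-b\le s\le1).\tag{3}$$
Taking $s=1-a$ and using (1) gives $p_n\ge Fq/b$. ∎

To justify the first example, suppose $p$ has unbounded support and finite variance $\sigma^2$. Then $t^2\le F\,\mathbb E[X^2;X\ge n]=o(F)$ and $v\to\sigma^2$, so $\gamma\sim\delta\sim\sigma\sqrt F$. Also $g''\to\sigma^2$ uniformly on $[1-b,1]$. The same Taylor expansions give $F\sim\sigma^2b^2/2$ and $\varepsilon\sim\sigma^2b\sim\sigma\sqrt{2F}$.

## 3. Proof of Theorem 1

### 3.1. Densities

Call a vertex *big* if its degree is at least $n$. Let $M_h$ be the largest degree at heights less than $h$, with $M_0=0$. Write $\mathbb P^*$ for the law of $\tau^*$.

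With respect to the law of $r_h\tau$, the law of $r_h\tau^*$ has density $Z_h$. This follows by summing over the position of the spine at height $h$. By the branching property, the law of $r_hT_n$ has density
$$D_h=\frac1q\Big[(1-a)^{Z_h}\mathbf 1_{\{M_h\le n\}}-(1-b)^{Z_h}\mathbf 1_{\{M_h<n\}}\Big].$$
Thus $d(h)=\mathbb E(Z_h-D_h)_+$. By its definition, $d(h)$ is nondecreasing in $h$.

Let $g_h$ be the $h$-fold iterate of $g$. Then
$$g_h(s)=\mathbb E[s^{Z_h};M_h<n],\qquad g_h'(s)=\prod_{j=0}^{h-1}g'(g_j(s)).$$
In particular,
$$g_h'(1)=\mathbb P^*(M_h<n)\le(1-t)^h,\qquad g_h'(1-b)=(1-\varepsilon)^h.$$
On $\{M_h<n\}$ we have $D_h=q^{-1}\int_a^bZ_h(1-u)^{Z_h-1}du\le Z_h$. Consequently
$$d(h)=I_h+\mathbb E^*\big[(1-D_h/Z_h)_+;\,M_h\ge n\big],\tag{4}$$
where
$$I_h=\frac1q\int_a^b\big(g_h'(1)-g_h'(1-u)\big)\,du.$$
The integrand is nondecreasing and concave in $u$, and vanishes at $0$. The average of $u/b$ over $[a,b]$ is at least $1/2$. Hence
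$$\tfrac12\big(g_h'(1)-(1-\varepsilon)^h\big)\le I_h\le g_h'(1)-(1-\varepsilon)^h\le hbv.\tag{5}$$
The last term of (4) is at most $1-g_h'(1)$, so
$$d(h)\le1-(1-\varepsilon)^h.\tag{6}$$
This is the first inequality of (b).

### 3.2. The upper bound in (a)

We prove that
$$d(h)\le2h\beta+12h(h-1)\varepsilon^2.\tag{7}$$
Consider the degrees in $\tau^*$ at heights less than $h$. If $M_h\ge n$, at least one of the following events occurs.

1. A spine vertex has degree greater than $n$. This has probability at most $ht_+$.
2. Two spine vertices have degree $n$. This has probability at most $\binom h2\varepsilon^2$.
3. All spine degrees are at most $n$, and some normal vertex is big.
4. For some $j<h$, the spine vertex at height $j$ has degree $n$ and is the only big vertex. Call this event $A_j$.

**Event 3.** If $K$ is the degree of a spine vertex, then $\mathbb E^*[K-1;K\le n]\le v+nw$. A normal child at height $j+1$ has on average one descendant, itself included, at each height $j+1,\dots,h-1$. Summing over $j$, the probability of event 3 is at most
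$$\binom h2(v+nw)F\le5\binom h2\varepsilon^2.\tag{8}$$
Here we used (2) and $nwF\le t^2$.

**Event 4.** Since $nb\le1$, we have $nq\le1-na\le(1-a)^n$. So on $A_j$,
$$\frac{D_h}{Z_h}=\frac{(1-a)^{Z_h}}{qZ_h}\ge\frac n{Z_h}(1-a)^{Z_h-n}.$$
This is at least $1$ if $Z_h\le n$. If $Z_h>n$, each of the two factors is at most $1$ and at least $1-(Z_h-n)/n$, because $a\le1/n$. Therefore
$$(1-D_h/Z_h)_+\le\frac2n(Z_h-n)_+\quad\text{on }A_j.\tag{9}$$

Condition on the spine vertex at height $j$ having degree $n$, an event of probability $w$. Define two counts of vertices at height $h$:

- $U$ counts those in the subtrees of its $n-1$ normal children, after deleting all strict descendants of big vertices in these subtrees.
- $V$ counts those in the subtrees of the normal children of non-big spine vertices.

On $A_j$ we have $Z_h=1+U+V$. Under the conditioning, $\mathbb EV=(h-1)v$.

The variable $U$ is generation $h-1-j$ of a branching process with $n-1$ ancestors and offspring variable $X\mathbf 1_{\{X<n\}}$. This offspring variable has mean $1-t$, so it vanishes with probability at least $t$. Moving mass $t$ from $0$ to $1$ gives a stochastically larger law with mean $1$ and variance $v$. Comparison with this critical process and the Cauchy–Schwarz inequality give
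$$\mathbb E\big(U-(n-1)\big)_+\le\sqrt{n(h-1)v}.$$
By (9), the total contribution of the events $A_j$ to (4) is at most
$$\frac{2hw}n\Big((h-1)v+\sqrt{n(h-1)v}\Big)=2h(h-1)p_nv+2h\sqrt{(h-1)wp_nv}.$$
By (2), $p_nv\le4\varepsilon^2$ and $wp_nv\le\varepsilon^2bv$. Using $2\sqrt{xy}\le x+y$, this contribution is at most $9h(h-1)\varepsilon^2+hbv$.

Adding the four contributions and (5) proves (7). Lemma 4 then gives the upper bound in (a).

### 3.3. The lower bound in (a)

Put $\kappa=1/100$.

**Step 1. If $(h-1)\varepsilon\le\kappa$, then $d(h)\ge h\beta/32$.**

For $j<h$, a union bound gives
$$1-g_j(1)=\mathbb P(M_j\ge n)\le jF\le(h-1)b\varepsilon\le b/2.$$
Hence $g_h'(1)\ge g'(1-b/2)^h\ge(1-\varepsilon+bv/8)^h$. By (5),
$$I_h\ge\tfrac1{16}hbv(1-\varepsilon)^{h-1}\ge\tfrac1{32}hbv.$$
Since $D_h=0$ on $\{M_h>n\}$, the last term of (4) is at least
$$\mathbb P^*(M_h>n)\ge ht_+(1-t_+)^{h-1}\ge ht_+/2.$$
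Adding the two bounds proves the claim.

**Step 2. If $(h-1)\varepsilon\le\kappa$, then $d(h)\ge h(h-1)\varepsilon^2/384$.**

We may assume $h\ge2$. If $\beta>w/20$, then $\varepsilon\le21\beta$. So $h(h-1)\varepsilon^2\le h\beta$, and Step 1 suffices.

Suppose now that $\beta\le w/20$, so that $\varepsilon\le2w$. The root has degree $n$ with probability $p_n(1-a)^n/q$ in $T_n$, and with probability $w$ in $\tau^*$. By (7), these probabilities differ by at most $d(1)\le2\beta\le w/10$. Thus $(1-a)^n/q\le1.1\,n$. It follows from (4) that, for every $h\ge1$,
$$d(h)\ge\tfrac1{12}\,\mathbb P^*(M_h\ge n,\ Z_h\ge1.2\,n).\tag{10}$$
Only the assumption $\beta\le w/20$ was used for (10).

Exactly two spine vertices at heights less than $h$ have degree $n$ with probability
$$\binom h2w^2(1-w)^{h-2}\ge\frac12\binom h2w^2.$$
Condition on this event and on the heights of these two vertices. They have $N=2(n-1)\ge n$ normal children in total. Prune the subtrees of these children at big vertices as in Section 3.2, and let $U'$ count their vertices at height $h$. Then $Z_h\ge1+U'$.

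The pruned offspring variable has mean $1-t$ and variance $v+t(1-t)\le v+\varepsilon$. Each of the $N$ independent processes runs for at most $h-1$ generations. Hence
$$\mathbb EU'\ge(1-\kappa)N,\qquad \operatorname{Var}U'\le N(h-1)(v+\varepsilon).$$
Now $b\ge p_n/\varepsilon\ge1/(2n)$, so $v\le2n\beta\le n\varepsilon/10$. Thus $v+\varepsilon\le N\varepsilon$ and $\operatorname{Var}U'\le\kappa N^2$.

By Chebyshev's inequality, $U'\ge0.7N$ with probability at least $1/2$. In that case $Z_h\ge1.4\,n-0.4\ge1.2\,n$. So (10) gives
$$d(h)\ge\frac{h(h-1)w^2}{96}\ge\frac{h(h-1)\varepsilon^2}{384}.$$

**Step 3. If $(h-1)\varepsilon>\kappa$, then $d(h)$ is at least a positive absolute constant.**

If $\varepsilon\le\kappa$, put $h_0=1+\lfloor\kappa/\varepsilon\rfloor\le h$. Then $h_0(h_0-1)\varepsilon^2\ge\kappa^2/2$. Step 2 applies at $h_0$, and $d(h)\ge d(h_0)$.

If $\varepsilon>\kappa$ and $\beta>w/20$, Step 1 gives $d(h)\ge d(1)\ge\beta/32\ge\kappa/672$.

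Finally, let $\varepsilon>\kappa$ and $\beta\le w/20$, so that $w\ge\kappa/2$. The root, its special child and at least one of its normal children all have degree $n$ with probability
$$w^2\big(1-(1-p_n)^{n-1}\big)\ge w^2(1-e^{-w/2})\ge w^3/4.$$
On this event $Z_2\ge2n$. Since $h\ge2$, (10) gives $d(h)\ge d(2)\ge w^3/48$.

Steps 1–3 and Lemma 4 complete the proof of (a).

### 3.4. The second inequality of (b)

We distinguish the two trees by their number $L$ of big vertices.

**The tree $T_n$ has few big vertices.** Fix $s\in(0,1)$ and define $u\in(a,b]$ by $1-u=\mathbb E[s^L;M\le n]$. Then
$$\mathbb E[1-s^L\mid M=n]=\frac{u-a}q,\qquad 1-u=g(1-u)+sp_n(1-u)^n.$$
Put $G(y)=g(y)+p_ny^n-y$. By (1) and Lemma 4,
$$G(1-a)=0,\qquad G(1-u)\le(1-s)p_n,\qquad G(1-b)\ge p_n/4.$$
On $[0,1]$ we have $G'\le0$, and $G''$ is nondecreasing. Therefore
$$\frac{G(1-a-x)}{x^2}=\frac{-G'(1-a)}x+\int_0^1(1-z)\,G''(1-a-zx)\,dz$$
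is nonincreasing in $x\in(0,q]$. Comparing $x=u-a$ with $x=q$ gives $(u-a)/q\le2\sqrt{1-s}$. Take $s=e^{-1/y}$ and apply Markov's inequality to $1-s^L$. This gives
$$\mathbb P(L(T_n)\ge y)\le4y^{-1/2}\qquad(y>0).\tag{11}$$

**Kesten's tree has many big vertices.** Let $x_j=g_j(1)-(1-b)\in[0,b]$. By (3) and (2),
$$x_{j+1}\le(1-F/b)x_j\le(1-\varepsilon/8)x_j.$$
So for $j\ge j_0=\lceil8/\varepsilon\rceil$ we have $x_j\le b/2$, and
$$g'(g_j(1))\le g'(1-b/2)\le1-t-bv/8\le1-\varepsilon/8.$$
With $\ell=2j_0\le18/\varepsilon$, we obtain $\mathbb P^*(M_\ell<n)=g_\ell'(1)\le1/2$.

Let $k=\lfloor h/\ell\rfloor$. For $0\le i<k$, take the first $\ell$ generations above the spine vertex at height $i\ell$. These trees are independent copies of $r_\ell\tau^*$. So the number of big vertices of $\tau^*$ at heights less than $h$ dominates a binomial variable with parameters $(k,1/2)$.

If $k\ge1$, consider the event that there are at least $k/4$ big vertices at heights less than $h$. Chebyshev's inequality for $\tau^*$ and (11) for $T_n$ give
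$$1-d(h)\le\frac4k+\frac8{\sqrt k}.$$
When $h\varepsilon\ge36$ we have $k\ge h\varepsilon/36$, and (b) follows from Lemma 4. When $h\varepsilon<36$, the inequality is trivial for large enough $C$.

### 3.5. Proof of (c) and (d)

If $h_n\delta_n\to0$, then $d_n(h_n)\to0$ by (6). If $h_n\delta_n$ is bounded away from $0$ along a subsequence, then $h_n\to\infty$ along it, and (a) bounds $d_n(h_n)$ away from $0$. The second equivalence follows from (b), since $\varepsilon_n\asymp\delta_n\to0$. This proves (c).

For (d), put $\eta=p_n/F$. We have
$$1-d(h)=\mathbb E\min(D_h,Z_h)\le g_h'(1-a)+\mathbb P^*(M_h=n).$$
By (1), $g_j(1-a)\le1-a$ for all $j$. By (2), $qv\le\eta bv\le4\eta\varepsilon$. Hence
$$g_h'(1-a)\le g'(1-a)^h\le(1-\varepsilon+qv)^h\le\big(1-(1-4\eta)\varepsilon\big)^h.$$
Repeat the count leading to (8) for vertices of degree exactly $n$. This replaces $F$ by $p_n=\eta F$. Since $w\le\eta t\le\eta\varepsilon$, we get
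$$\mathbb P^*(M_h=n)\le hw+5\eta\binom h2\varepsilon^2\le\eta\,(h\varepsilon+3h^2\varepsilon^2).$$
Together with (6), this shows that $1-d(h)=e^{-h\varepsilon}+o(1)$ uniformly on $\{h:h\varepsilon\le A\}$, for each fixed $A$. Both $1-d(h)$ and $e^{-h\varepsilon}$ are nonnegative and nonincreasing in $h$. Letting $A\to\infty$ therefore gives (d). ∎

## 4. Proof of Theorem 2

Now $\mu<1$. Let $\mathbf t$ be a finite tree and $u$ a vertex of degree $n$ in it. The probability that $\tau_n^*=\mathbf t$, with the spine ending at $u$, is
$$\frac{1-\mu}{p_n}\,\mathbb P(\tau=\mathbf t).$$
Indeed, each strict ancestor of $u$ of degree $k$ contributes $kp_k\cdot k^{-1}=p_k$, and $u$ contributes $1-\mu$ in place of $p_n$.

Put $\lambda=(1-\mu)q/p_n$. On $\{M=n\}$, the number $L$ of big vertices is the number of vertices of degree $n$. So on this set the ratio of the law of $\tau_n^*$ to that of $T_n$ is $\lambda L$. Thus
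$$d_{TV}(T_n,\tau_n^*)=\mathbb E\big(1-\lambda L(T_n)\big)_+,\qquad \lambda\,\mathbb EL(T_n)\le1.\tag{12}$$

Subtract the first two equations in (1) and apply the mean value theorem. We get $q(1-g'(\xi))=p_n(1-a)^n$ for some $\xi\in[1-b,1-a]$. Since $g'(1)=\mu-t$ and $0\le g''\le v$ on $[0,1]$,
$$\lambda=\frac{(1-a)^n}{1+x},\qquad\text{where}\quad \frac t{1-\mu}\le x\le\frac{t+bv}{1-\mu}.\tag{13}$$
As $\mathbb E|\tau|=1/(1-\mu)$, first moment bounds give $a\le F_{n+1}/(1-\mu)$ and $b\le F_n/(1-\mu)$. Since $L(T_n)\ge1$, (12) and (13) yield
$$d_{TV}(T_n,\tau_n^*)\le1-\lambda\le na+x\le\Delta_n+\frac{Fv}{(1-\mu)^2}.$$

Suppose that $p$ has unbounded support, and let $n\to\infty$. The right side tends to $0$, so $\lambda\to1$. Summing the relation $\mathbb P(M=n)\sim p_n/(1-\mu)$ gives
$$\mathbb P(M\ge n)\sim\frac{F_n}{1-\mu}\tag{14}$$
along all integers $n$. This recovers [8, Theorem 3.3].

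Dominated convergence gives $v=o(n)$, so $bv=o(nF)=o(t)$. By (13) and (14),
$$1-\lambda\sim na+x\sim\Delta_n.$$
Once $\lambda\ge1/2$, the first formula in (12) reads
$$d_{TV}(T_n,\tau_n^*)=(1-\lambda)\,\mathbb P(L(T_n)=1).$$
The second formula gives $\mathbb P(L(T_n)\ge2)\le1/\lambda-1\to0$. ∎

## 5. Proof of Theorem 3

### 5.1. Part (a)

We use the following theorem of Foss and Zachary [7, Theorem 1], which extends a result of Asmussen [3]. Let $(S_j)$ be a random walk started at $0$ whose increments have finite negative mean and right tail in $\mathcal S^*$. Then, for every stopping time $\rho$ with finite mean,
$$\frac{\mathbb P(\max_{j\le\rho}S_j>x)}{\mathbb P(S_1>x)}\longrightarrow\mathbb E\rho\qquad(x\to\infty).$$
Laws in $\mathcal S^*$ are long-tailed, and the class is closed under tail equivalence [13]. So the theorem applies to increments distributed as $X-1$.

Explore $\tau$ in breadth-first order, and let $S_j$ be the sum of (degree $-\,1$) over the first $j$ vertices. This is a random walk with increments distributed as $X-1$, stopped at its hitting time $\rho=|\tau|$ of $-1$. We have $\mathbb E\rho=1/(1-\mu)$ and $Z_h=1+S_{Z_0+\dots+Z_{h-1}}$. Hence
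$$M\le W\le1+\max_{j\le\rho}S_j.$$
The cited theorem gives $\mathbb P(W\ge n)\le(1+o(1))F_n/(1-\mu)$. Since $\{M\ge n\}\subset\{W\ge n\}$, the distance between the two conditional laws is $1-\mathbb P(M\ge n)/\mathbb P(W\ge n)$. This tends to $0$ by (14). The local limit then follows from Theorem 2 by mixing. ∎

### 5.2. Part (b)

We use the classical conjugate law $\hat p_k=p_k\theta^{k-1}$ (see [4, Chapter I]). The hypothesis forces $p_0+p_1<1$. Strict convexity of the generating function then shows that $\hat p$ has mean $m>1$, and $m$ is finite by assumption.

Write $\mathbb P_k$ and $\hat{\mathbb P}_k$ for the processes with $k$ ancestors and offspring laws $p$ and $\hat p$. The law $\hat p$ has a finite $k\log k$ moment. By the Kesten–Stigum theorem [4, Section I.10], under $\hat{\mathbb P}_k$,
$$Z_i/m^i\to Y\quad\text{a.s. and in }L^1,$$
and $Y>0$ a.s. on survival. Here $Y$ is a sum of $k$ i.i.d. variables of mean $1$. So the law of large numbers gives
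$$\hat{\mathbb E}_k|Y/k-1|\to0\qquad(k\to\infty).\tag{15}$$

On the first $i$ generations, $d\hat{\mathbb P}_k/d\mathbb P_k=\theta^{Z_i-k}$. With $\zeta_n=\inf\{i:Z_i\ge n\}$, it follows that
$$\mathbb P_k(W\ge n)=\theta^{k-n}e_k(n),\qquad e_k(n)=\hat{\mathbb E}_k\big[\theta^{\,n-Z_{\zeta_n}};\zeta_n<\infty\big].\tag{16}$$
For $A\subset(0,\infty)$, write $m^{\mathbb Z}A=\bigcup_{i\in\mathbb Z}m^iA$.

**Lemma 5.** *Let $0<x<y<mx$ satisfy $\hat{\mathbb P}_k(Y\in m^{\mathbb Z}\{x,y\})=0$. Put $J_j=[xm^j,ym^j)\cap\mathbb N$. Then, as $j\to\infty$,*
$$\sum_{n\in J_j}e_k(n)\longrightarrow\frac\theta{\theta-1}\,\hat{\mathbb P}_k\big(Y\in m^{\mathbb Z}[x,y)\big).$$

*Proof.* The sum equals $\hat{\mathbb E}_kR_j$, where
$$R_j=\sum_{n\in J_j}\theta^{\,n-Z_{\zeta_n}}\mathbf 1_{\{\zeta_n<\infty\}}.$$

We first find the almost sure limit of $R_j$. On extinction, $R_j=0$ eventually. On survival, $Z_i\sim Ym^i$. So for large $i$, we have $\zeta_n=i$ exactly when $Z_{i-1}<n\le Z_i$. There are two cases.

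- Suppose $Y\notin m^{\mathbb Z}[x,y]$. The distance from $J_j$ to $\{Z_i:i\ge0\}$ tends to infinity, so $R_j\to0$.
- Suppose $Y\in m^{\mathbb Z}(x,y)$. For large $j$, exactly one $Z_i$ lies in $J_j$. Its distance to both ends of $J_j$ tends to infinity, as does $Z_{i+1}-ym^j$. The terms with $n\le Z_i$ sum to $\theta/(\theta-1)+o(1)$, and the others sum to $o(1)$.

It remains to prove uniform integrability. Group the terms of $R_j$ by the value of $\zeta_n$. Each group sums to at most $\theta/(\theta-1)$, and at most one group has $Z_{\zeta_n}\notin J_j$. Thus
$$R_j\le\frac\theta{\theta-1}(1+N_j),\qquad N_j=\#\{i:Z_i\in J_j\}.$$
Choose $\alpha>0$ with $(1-\alpha)mx>y$. Doob's maximal inequality and (15) give
$$\hat{\mathbb P}_z\Big(\sup_i\Big|\frac{Z_i}{zm^i}-1\Big|>\alpha\Big)\le\frac1\alpha\,\hat{\mathbb E}_z|Y/z-1|\to0\qquad(z\to\infty).$$
So for large $j$, the process started at any $z\in J_j$ never returns to $J_j$ with probability at least $1/2$. The strong Markov property gives $\hat{\mathbb P}_k(N_j>r)\le2^{-r}$ for all integers $r\ge0$. This proves uniform integrability. ∎

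Suppose now that $\tau$ given $W\ge n$ converges locally. Fix $\ell\ge2$ with $p_\ell>0$, and let $k$ be a positive multiple of $\ell$. Using only the degrees $0$ and $\ell$, we can build a finite tree $\mathbf t$ of some height $h$ with $Z_h(\mathbf t)=k$ and $\mathbb P(r_h\tau=\mathbf t)>0$. For $n>W(\mathbf t)$, the branching property and (16) give
$$\mathbb P(r_h\tau=\mathbf t\mid W\ge n)=\mathbb P(r_h\tau=\mathbf t)\,\theta^{k-1}\,\frac{e_k(n)}{e_1(n)}.$$
The set $\{r_h=\mathbf t\}$ prescribes finitely many degrees, all finite. It is therefore open and closed in the local topology. Hence $e_k(n)/e_1(n)$ converges to a finite constant $c_k$.

Lemma 5 now gives
$$\hat{\mathbb P}_k\big(Y\in m^{\mathbb Z}[x,y)\big)=c_k\,\hat{\mathbb P}_1\big(Y\in m^{\mathbb Z}[x,y)\big)$$
whenever $0<x<y<mx$ and $x,y$ avoid a countable set. So the conditional law of $\log_mY$ modulo $1$, given $Y>0$, is the same under $\hat{\mathbb P}_k$ and $\hat{\mathbb P}_1$. In particular,
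$$\hat{\mathbb E}_k\big[e^{2\pi\mathrm i\log_mY}\,\big|\,Y>0\big]$$
takes the same value for all positive multiples $k$ of $\ell$.

By (15), this expectation equals $e^{2\pi\mathrm i\log_mk}+o(1)$ as $k\to\infty$. Along the multiples of $\ell$, the sequence $\log_mk$ tends to infinity with increments tending to $0$. So $e^{2\pi\mathrm i\log_mk}$ does not converge, which is a contradiction.

Finally, the law of $\tau$ given $W\ge n$ is a mixture of its laws given $W=n'$ for $n'\ge n$. If the latter converged, so would the former. ∎

## References

1. R. Abraham and J.-F. Delmas, *Coupling some conditioned Lévy trees with the Kesten tree*, arXiv:2607.01877.
2. R. Abraham, J.-F. Delmas and M. Nassif, *Conditioning (sub)critical Lévy trees by their maximal degree: decomposition and local limit*, arXiv:2211.02317.
3. S. Asmussen, *Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities*, Ann. Appl. Probab. 8 (1998).
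4. K. B. Athreya and P. E. Ney, *Branching Processes*, Springer, 1972.
5. J. Bertoin, *On the maximal offspring in a critical branching process with infinite variance*, J. Appl. Probab. 48 (2011); *On largest offspring in a critical branching process with finite variance*, J. Appl. Probab. 50 (2013).
6. F. Bienvenu, J.-J. Duchamps, M. Fuchs and T.-C. Yu, *The $B_2$ index of galled trees*, arXiv:2407.19454.
7. S. Foss and S. Zachary, *The maximum on a random time interval of a random walk with long-tailed increments and negative drift*, Ann. Appl. Probab. 13 (2003); arXiv:1303.4432.
8. X. He, *Conditioning Galton–Watson trees on large maximal out-degree*, J. Theoret. Probab. 30 (2017); arXiv:1412.1972. Theorem numbers refer to the arXiv version.
9. X. He, *Local convergence of critical random trees and continuous-state branching processes*, J. Theoret. Probab. 35 (2022); arXiv:1503.00951.
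10. S. Janson, *Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation*, Probab. Surv. 9 (2012).
11. G. Kersting, *On the height profile of a conditioned Galton–Watson tree*, arXiv:1101.3656.
12. H. Kesten, *Subdiffusive behavior of random walk on a random cluster*, Ann. Inst. H. Poincaré Probab. Statist. 22 (1986).
13. C. Klüppelberg, *Subexponential distributions and integrated tails*, J. Appl. Probab. 25 (1988).
14. B. Stufler, *On the maximal offspring in a subcritical branching process*, Electron. J. Probab. 25 (2020), no. 104.
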